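\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title{Effect of Lepton Cuts on K Factors to All Orders in the $H\to ZZ^\star\to 4l$ Analysis at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The effect of experimental cuts on the $H\to 4l$ K factor is known numerically at fixed orders. Its behaviour at higher orders is governed by the acceptance at small Higgs transverse momentum $q$. For the complete ATLAS fiducial selection, in all flavour channels, the acceptance is shown to be $A_0+A_2q^2+Bq^4\ln q+O(q^4)$. This holds for all but finitely many Higgs masses between 120 and 128~GeV, and $B$ is given as an explicit integral. The cuts therefore induce no linear fiducial power correction at any order in $\alpha_S$. In the double-logarithmic approximation with transverse momentum conservation, the coefficients of the K factor grow as $(2n)!/(16^n n!)$, against $(2n)!/n!$ for standard two-body cuts. In that approximation fixed-order perturbation theory reaches an accuracy $(\Lambda/Q)^{23/9}$, beyond the expected quadratic power correction.
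\end{abstract}

\section{Introduction}

The decay $H\to ZZ^\star\to4l$ is one of the cleanest probes of the Higgs boson. ATLAS now measures its fiducial cross-section to about $10\%$~\cite{atlas26}. The QCD corrections to gluon fusion are large, so it matters how the lepton cuts modify them.

Cranmer, Mellado, Quayle and Wu~\cite{cmqw} studied this question at Next-to-Leading Order (NLO). They found that the cuts lower the signal K factor by no more than about $5\%$. Chen, Gehrmann, Glover and Huss~\cite{cggh} went to NNLO, and found nearly equal fiducial and inclusive K factors for the ATLAS cuts.

Experience with two-body decays shows that stability at low orders need not persist. There the acceptance is linear in the transverse momentum $q$ of the boson~\cite{ebert}, which degrades the N$^3$LO prediction for $H\to\gamma\gamma$~\cite{n3lo}. Salam and Slade~\cite{ss} traced this to a growth $(2n)!/n!$ of the perturbative coefficients. In their double-logarithmic model a quadratic acceptance reduces the growth to $(2n)!/(4^nn!)$. They also designed two-body cuts with a quadratic or a constant acceptance.

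For four leptons, numerical experience suggests that there is no linear term~\cite{bkrw}, and the acceptance has been integrated numerically~\cite{abbc}. ATLAS has recently defined a Lorentz-invariant region whose acceptance is constant, because it omits the laboratory cuts~\cite{lif}. We know of no analytic result for the standard selection.

In this work we find the first non-analytic term of the standard acceptance, with every cut sharp and at its published value. The method is a Landau-type analysis~\cite{landau} of the cut surfaces. We then derive the consequences for the K factor at all orders.

\section{Definitions and Notation}

Momenta are given in GeV. The Higgs is on shell, with mass $M$, momentum $P$, transverse momentum $\bq$ and rapidity $Y$. It decays at tree level to massless leptons,
\[
p_i=r_i(\cosh\eta_i,\bn_i,\sinh\eta_i),\qquad \bn_i=(x_i,y_i)=(\cos\phi_i,\sin\phi_i),\qquad \bk_i=r_i\bn_i .
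\]
With $\eta_{ij}=\eta_i-\eta_j$ and $\phi_{ij}=\phi_i-\phi_j$, the squared pair masses are
\[
s_{ij}=r_ir_jd_{ij}^2,\qquad d_{ij}^2=2(\cosh\eta_{ij}-\cos\phi_{ij}).
\]

Since the Higgs is a scalar, at every order of QCD
\begin{equation}
\sigma_{CUTS}=\int d^2\bq\,dY\,\frac{d\sigma}{d^2\bq\,dY}\,A(q,Y),
\end{equation}
where $A(q,Y)$ is the fraction of decays that pass the cuts. The ratio $K_{CUTS}/K$ of the K factors with and without cuts is thus the mean acceptance divided by its Leading Order value.

For a smooth rapidity profile $\rho$ we define
\begin{equation}
A(q)=\int dY\rho(Y)A(q,Y)=\int d\Pi\;W\,\chi\;\delta^2\Big(\sum_i\bk_i-\bq\Big),
\label{eq:A}
\end{equation}
\[
d\Pi=\delta(P^2-M^2)\prod_id^2\bk_i\,d\eta_i,\qquad W=\rho(Y)|\mathcal M|^2/\mathcal N .
\]
Here $\chi$ is the indicator function of the selection, and $\mathcal M$ is the decay amplitude with a fixed $Z$ width $\Gamma_Z$. The constant $\mathcal N$ normalizes $A(q,Y)$ to one in the absence of cuts.

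\section{The ATLAS Event Selection}

We call a same-flavour, opposite-charge pair a \emph{mass pair}. The mass pairs are $12$ and $34$ for $2e2\mu$. For $4e$ and $4\mu$ they are $12$, $23$, $34$ and $41$. The fiducial region~\cite{atlas26,atlas20} requires the following:
\begin{itemize}
\item The ordered transverse momenta exceed $(c_1,c_2,c_3,c_4)=(20,15,10,5)$.
\item All leptons have $|\eta_i|<2.7$, and all pairs have $\Delta R_{ij}>0.1$.
\item Every mass pair has $s>25$.
\item The mass pair closest to $m_Z$ has $2500<s<106^2$, and the complementary pair has $s>144$.
\end{itemize}
We take $120\le M\le128$, so the remaining mass requirements hold automatically. Two pair masses add up to at most $\sqrt2M<2m_Z$. The pair closest to $m_Z$ is therefore the heaviest mass pair.

For $4e$ and $4\mu$ we write $\chi=\chi^{(0)}-\sum\chi^{(ij)}$, summed over the mass pairs. The term $\chi^{(0)}$ omits the cut at $s=144$. The term $\chi^{(ij)}$ requires in addition that $ij$ lie in the mass window, that it be heavier than the two adjacent pairs, and that the complementary pair have $s<144$. For $2e2\mu$ there is a single term, $\chi$ itself.

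The boundaries of a term are the zeros of analytic functions $f$, which we call cuts:
\begin{itemize}
\item The \emph{laboratory cuts} are $T_i$ on $r_i$, $E_i$ on $\eta_i$, and $D_{ij}$ on $\Delta R_{ij}^2$.
\item The \emph{mass cuts} are $S_{ij}$ on one $s_{ij}$, and $X_i=s_{ij}-s_{il}$. The latter compares two adjacent pairs with common \emph{centre} $i$. It occurs only in $\chi^{(ij)}$ and $\chi^{(il)}$.
\end{itemize}
A cut is \emph{active} at a point of the closed support of a term if it vanishes there. A threshold $c_j$ counts as active only if fewer than $j$ leptons lie strictly above it. Near the point, the term is a polynomial in the step functions of the active cuts. The active mass cuts are linearly independent as linear forms in the $s_{ij}$.

Three kinematic facts hold on the support at $\bq=0$.

\textbf{(K1)} We have $50\le\sum r_i\le M$ and $r_i\le64$. No two $p_i$ are parallel, so any three are linearly independent. If one lepton has $r>20$, the active thresholds are at most $15$. If two leptons do, they are at most $10$.

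\textbf{(K2)} Suppose $\Delta R_{ij}\le0.2$. The other two leptons must balance $|\bk_i+\bk_j|\ge(r_i+r_j)\cos0.1$, so $r_i+r_j\le64.2$. Since $d^2\le2(\cosh\Delta R-1)$, we get $s_{ij}<42$, and $s_{ij}<11$ if $\Delta R_{ij}\le0.1$. Hence $D$ is never active on a mass pair, and for $2e2\mu$ no lepton belongs to two active $D$'s. We choose labels such that only $D_{13}$ and $D_{24}$ can be active.

\textbf{(K3)} With $w=\eta+i\phi$ we have $d=2|\sinh(w/2)|$. Define
\[
g=\partial_\phi\ln d^2=\frac{\sin\phi}{\cosh\eta-\cos\phi}=-\mathrm{Im}\coth(w/2).
\]
Then $|\nabla\,\mathrm{arsinh}(d/2)|\le\frac12$ and $|\nabla g|=2/d^2$.

Let $D_{13}$ be active and $s_{1j}\ge2500$, with $j$ even. Then $d_{1j}^2\ge2500/(59.2\cdot64)$, so $u=\mathrm{arsinh}(d_{1j}/2)>0.395$. On the segment from $w_{1j}$ to $w_{3j}$,
\[
d^2\ge d_{1j}^2\,\frac{\sinh^2(u-0.05)}{\sinh^2u}\ge0.75\,d_{1j}^2 .
\]
This has two consequences. First, $s_{3j}\ge0.75\cdot2500\cdot5/59.2>144$. Therefore \emph{$X_1$ and $X_3$ are never active together with $D_{13}$}. Second, suppose $s_{12}=s_{23}\ge2500$. Starting the segment at the softer of leptons 1 and 3, which has $r\le32.1$, we find
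\begin{equation}
|g_{21}-g_{23}|\le0.1\cdot\frac{2\cdot32.1\,r_2}{0.75\cdot2500}<\frac{r_2}{290}.
\label{eq:g}
\end{equation}

\section{Application to Higher Order Corrections}

Each derivative of $A$ turns at most one step function into a delta function. Four derivatives are therefore controlled by the intersections of at most four cuts. We first find the intersections that are degenerate.

\subsection{Independence of the Cuts}

\begin{lemma}
Take a point of the support of a term, with $\bq=0$ and $120\le M\le128$. Suppose that on the twelve-dimensional space of lepton momenta
\begin{equation}
\bb\cdot d\bq=\sum_{f\in J}\lambda_f\,df ,
\label{eq:rel}
\end{equation}
where $J$ is a set of one to four active cuts and all $\lambda_f\ne0$. Then $J=\{T_1,T_2,T_3,T_4\}$ and the four $\bk_i$ are collinear.
\end{lemma}

\begin{proof}
Call the cuts in $J$ \emph{present}. Write the right side of (\ref{eq:rel}) as
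\[
\sum\lambda_idr_i+\sum\mu_id\eta_i+\sum\beta_{ij}\,d\Delta R_{ij}^2+\sum\tau_{ij}\,d\ln s_{ij}.
\]
Let $m$ be the number of mass cuts present. Let $G$ be the graph whose edges are the pairs with $\tau_{ij}\neq0$. It is a subgraph of the cycle $1234$, and we use the symmetries of this cycle to relabel.

Every edge has $s\in\{25,144\}$ or $s\ge2500$. For $m=1$, $G$ is either one edge (an $S$) or two adjacent edges whose $\tau$'s add up to zero (an $X$). For $m=2$ it has at most three edges, because two active $X$'s share an edge. A \emph{leaf} is a lepton with exactly one edge. A lepton is \emph{free} if no present laboratory cut involves it.

The components of (\ref{eq:rel}) for lepton $i$ are
\begin{align}
\bb\cdot\bk_i&=\lambda_ir_i+\sum_j\tau_{ij},\tag{R$_i$}\\
\bb\cdot\partial_{\phi_i}\bk_i&=\sum_j\big(\tau_{ij}g_{ij}+2\beta_{ij}\phi_{ij}\big),\tag{F$_i$}\\
0&=\mu_i+\sum_j\big(2\tau_{ij}\sinh\eta_{ij}/d_{ij}^2+2\beta_{ij}\eta_{ij}\big).\tag{N$_i$}
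\end{align}
Let $\hat b$ be the transverse four-vector with $\hat b\cdot p_j=\bb\cdot\bk_j$. For a free lepton these equations state that, for some number $\xi$,
\begin{equation}
\hat b=\xi p_i+\sum_ja_{ij}p_j,\qquad a_{ij}=2\tau_{ij}/s_{ij}.\tag{C$_i$}
\end{equation}

Every edge joins an odd lepton to an even one. With $\bK=\bk_1+\bk_3=-\bk_2-\bk_4$, sums of the equations give
\begin{equation}
\sum\mu_i=0,\qquad\sum\lambda_ir_i=-2\sum_{\rm edges}\tau_{ij},\qquad2\,\bb\cdot\bK=\sum(-1)^{i+1}\lambda_ir_i .
\label{eq:sums}
\end{equation}

We also evaluate (\ref{eq:rel}) on Lorentz generators, for which the mass cuts drop out. Here rapidities are measured from $Y$ and azimuths from a transverse unit vector $\be$. The boost along $\be$ and the tilt of the beam axis towards $\be$ act as
\begin{align*}
\text{boost:}&\quad\delta\bq=M\be,&\delta r_i&=r_i\cosh\eta_i\;\be\cdot\bn_i,&\delta w_i&=-\sinh w_i,\\
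\text{tilt:}&\quad\delta\bq=0,&\delta r_i&=r_i\sinh\eta_i\;\be\cdot\bn_i,&\delta\eta_i&=-\cosh\eta_i\;\be\cdot\bn_i .
\end{align*}

\medskip\noindent\emph{Step 1: $\bb=0$ is impossible.}
By (C) and (K1), no lepton on an edge is free. By (R), every leaf has a $T$, and a lepton without edges has none.
\begin{itemize}
\item \emph{No edges.} If $D_{13}$ is present, (F) gives $\phi_{13}=0$, so $|\eta_{13}|=0.1$. Then (N) requires both $E_1$ and $E_3$, which is impossible. Without $D$'s, all $\mu_i$ vanish.
\item \emph{One edge, $12$.} Besides $T_1$ and $T_2$ there is room for one more laboratory cut. A single $E$ violates (\ref{eq:sums}), and a $D$ would be the only cut on its other lepton, which forces $\beta=0$. Hence $\eta_{12}=0$ and $\phi_{12}=\pi$. Then $s_{12}=4r_1r_2$ is a multiple of 100 not above 1600, which no edge allows.
\item \emph{Two adjacent edges, with centre 1.} The laboratory cuts are $T_2$, $T_4$ and one on the centre. Both leaves are then opposite to lepton 1 at the same $\eta$, so $p_2\parallel p_4$.
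\item \emph{$G$ touches all four leptons.} Then $m\ge2$, so the laboratory cuts must be $D_{13}$ and $D_{24}$. There is no $T$, hence no leaf. So $G$ has four edges and $m\ge3$, which makes five cuts.
\end{itemize}

\medskip\noindent\emph{Step 2: general facts for $\bb\ne0$.}
Set $\bb=(1,0)$. The left sides of (R) and (F) are then $r_ix_i$ and $-r_iy_i$.
\begin{itemize}
\item[(a)] A lepton without edges needs a $T$ or a $D$. Without a $D$ it has $y_i=0$. Without a $T$ it has $x_i=0$.
\item[(b)] A free leaf $i$ with neighbour $j$ has $\eta_i=\eta_j$, $\tau_{ij}=r_ix_i\ne0$ and $-y_i=x_i\cot(\phi_{ij}/2)$. It is therefore the mirror image of its neighbour: $x_j=-x_i$ and $y_j=y_i$.
\item[(c)] That neighbour is not free. If it is itself a leaf, it has a $T$, since otherwise $r_jx_j=r_ix_i$. If it has a second edge $jl$ and is free, then (C$_i$), (C$_j$) and (K1) give $a_{jl}=0$.
\end{itemize}

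Suppose that $G$ is empty. If $D_{13}$ is present, (F$_1$)+(F$_3$) gives $r_1y_1+r_3y_3=0$. Since $|\phi_{13}|\le0.1$, this forces $x_1,x_3\neq0$, so $T_1$ and $T_3$ are present. If $D_{13}$ is absent, they are present by (a). The same holds for leptons 2 and 4. Thus $J$ consists of the four $T$'s and all $y_i=0$, as claimed. From now on $G$ is not empty, and we derive a contradiction.

\emph{No $E$ is present.} Otherwise there are at least two, by (\ref{eq:sums}). If $m=1$, at most one further cut remains. For an $S$, it cannot serve both leptons without edges. For $X_1$, it must be $T_3$, by (a) and (K3), and then (\ref{eq:sums}) gives $\lambda_3=0$.

If $m=2$, the laboratory cuts are $E_i$ and $E_j$, and the tilts give $\cosh(\eta_i-Y)\,\bn_i=\cosh(\eta_j-Y)\,\bn_j$. Since $p_i$ and $p_j$ are not parallel, $\eta_i=-\eta_j=\pm2.7$ and $Y=0$. Then $M\ge50+15(\cosh2.7-1)>128$.

\medskip\noindent\emph{Step 3: no $D$ is present.}
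We need one more fact.
\begin{itemize}
\item[(d)] If $X_1$ is active and $\eta_1=\eta_2=\eta_4$, then $T_1$ is not active.
\end{itemize}
Indeed $r_1r_2\ge625$ and $r_1r_4\ge625$. So $r_1\le20$ implies $r_2,r_4>20$. By (K1) $r_1\le10$, and then $r_2,r_4\ge62.5$ and $\sum r_i>128$.

\emph{Case $m\ge3$.} There is at most one laboratory cut, $T_i$. The boosts and tilts give $\eta_i=Y$ and $|\lambda_i|r_i=M$. Then (\ref{eq:sums}) gives $2|\bK|\ge M$. But $2|\bK|\le\sum r_j\le M$, and equality throughout would require $p_1\parallel p_3$.

\emph{Case $G\subseteq\{12,34\}$.} By (a) and (c), each of the two pairs uses at least two cuts, hence exactly two. A pair without an edge has two $T$'s and lies on the $x$ axis.

A pair with an edge has one lepton at a threshold $c$, and a free leaf with transverse momentum $r$. The sum of their equations (F), together with (b), puts this pair on the $x$ axis as well. Hence $s=4cr$. If $s\le144$, both leptons are softer than 10, which the selection forbids. So $s\ge2500$ and $r>20$.

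If both pairs have edges, then $c\le10$ and $r\ge62.5$ in both, so $\sum r_i>128$. If only one has an edge, $s$ is a threshold value, and $r\le64$ leaves $r=125/3$ or $r=62.5$. The other three momenta are multiples of 5, so $q_x\ne0$.

\emph{Case of two adjacent edges, with centre 1.} Here $T_3$ is present, $y_3=0$, and (N) gives $\eta_2=\eta_1=\eta_4$. By (b) the leaves are not both free. By (c), two of the leptons $1,2,4$ then have a $T$. So $m=1$ and the mass cut is $X_1$. By (d) the two cuts are $T_2$ and $T_4$.

Equation (R$_1$) gives $x_1=0$, and we take $y_1=1$. Then $X_1=0$ reads $r_2(1-y_2)=r_4(1-y_4)\equiv h$, and (F) gives $hy_i=\tau_{1i}x_i$ for $i=2,4$. As $\tau_{12}=-\tau_{14}$, we obtain $|y_2|=|y_4|$.

If $y_2=y_4$, then $r_2=r_4$ and $x_2=-x_4$, so $q_x=\pm r_3\neq0$. If $y_2=-y_4$, then $q_y=r_1+y_2^2(r_2+r_4)>0$.

\emph{Case of three edges with $m=2$.} We may take $G$ to be the path $2143$, with mass cuts $X_1$ and either $S_{34}$ or $X_4$. By (N) all $\eta_i$ are equal, so $M=\sum r_i$. By (c) there is exactly one $T$ in $\{1,2\}$ and one in $\{3,4\}$. By (d) the first is $T_2$. Hence $r_1>20$ and $r_2\le15$.

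Put $h_j=r_j(1-\cos\phi_{1j})=s_{1j}/(2r_1)$. Then $h_2=h_4\le30$ and $h_2+h_3+h_4=M$, so $r_3\ge h_3/2\ge30$. The second $T$ is therefore $T_4$, and by (d) the second mass cut is $S_{34}$.

Now (K1) gives $r_2,r_4\le10$, while $r_2,r_4\ge h_2/2\ge2500/256>5$. So $r_2=r_4=10$. Leptons 2 and 4 are then mirror images about $\bn_1$, which implies $\bn_3=\pm\bn_1$. Equation (R$_1$) gives $x_1=0$, so $x_3=0$. This contradicts (b) for the free leaf 3.

\medskip\noindent\emph{Step 4: both $D$'s are present.}
By (K3) the mass cuts are $S$'s. Either there is one edge and at most one $T$, or there are two edges and no $T$. Each edge has its own leaf without a $T$, so (R) gives $\sum|\tau_{ij}|\le\sum r_i$.

We may assume that leptons 1 and 3 have no $T$. For one edge, one of them has $x=0$ by (a). For two edges, $K_x=0$ by (\ref{eq:sums}). In both cases $\bK$ lies within an angle $0.1$ of the $y$ axis. Also $|\bK|\ge\frac12\cos0.05\sum r_i$, so $|K_y|>0.49\sum r_i$.

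On every edge, $\phi_{ij}$ lies within $0.2$ of $\pi$, so $|g_{ij}|\le\tan0.1$. Then (F$_1$)+(F$_3$) gives $|K_y|\le\tan0.1\sum r_i$, a contradiction.

\medskip\noindent\emph{Step 5: $D_{13}$ is the only $D$ present.}
Suppose there is no $T$. Then $K_x=0$, and the boost along $\bK$ has $\bb\cdot\delta\bq=0$. Under this boost
\[
\delta\Delta R_{13}^2=-2\Delta R_{13}^2\int_0^1\mathrm{Re}\cosh(w_3+tw_{13})\,dt<0 ,
\]
so $\beta_{13}=0$. Hence some $T$ is present, and $m\le2$.

\emph{One edge, $12$.} By (a) and (c), the remaining cuts are $T_4$ and one of $T_1$, $T_2$. So $y_4=x_3=\eta_{13}=0$. Take $y_3=1$. Then $y_1=\cos0.1$, and $q_y=0$ requires $y_2<0$. By (b), lepton 2 is not free. So $T_1$ is absent and $|\tau_{12}|=r_1\sin0.1$. Now (F$_1$)+(F$_3$) gives
\[
r_1\cos0.1+r_3\le r_1\sin0.1\,|\cot(\phi_{12}/2)| .
\]
Hence $|\phi_{12}|<0.2$ and $y_2>0$, a contradiction.

\emph{Two disjoint edges.} By (c) each edge needs a $T$, which makes five cuts.

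\emph{Two adjacent edges, with centre 1.} By (K3), $m=2$, so there is exactly one $T$. The leaves are not both free, so we may assume that it is $T_2$. Then $x_3=\eta_{13}=0$, and lepton 4 is the mirror image of lepton 1. Hence $\Delta R_{34}=\Delta R_{13}=0.1$, contrary to (K2).

\emph{Two adjacent edges, with centre 2.} Here $T_4$ is present and $y_4=0$. Suppose first that it is the only $T$. Then $\hat b=\xi p_2+ap_1+a'p_3$, with $a=a_{12}$ and $a'=a_{23}$. Put $\sigma=s_{13}/s_{12}$ and $\sigma'=s_{13}/s_{23}$, which lie in $(0,1)$ by (K2). Equations (R$_1$) and (R$_3$) become $\xi=a-\sigma a'=a'-\sigma'a$. Thus
\[
a'=a\,\frac{1+\sigma'}{1+\sigma},\qquad \xi=a\,\frac{1-\sigma\sigma'}{1+\sigma}.
\]
All three coefficients have the same sign, so $\hat b$ is timelike, which is false.

Two possibilities remain:
\begin{itemize}
\item[(i)] The present cuts are $X_2$, $D_{13}$, $T_4$ and one more $T$.
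\item[(ii)] $G$ has three edges. Two active $X$'s have adjacent centres, so by (K3) only one is present. After relabelling, the cuts are $X_2$, $S_{34}$, $D_{13}$ and one $T$.
\end{itemize}
In both cases put $\tau=\tau_{12}=-\tau_{23}$. Equations (F$_2$) and (\ref{eq:g}) give $|y_2|\le|\tau|/290$. If $T_1$ is absent, (R$_1$) gives $|\tau|\le r_1$. If it is present, (R$_3$) and (R$_4$) give $|\tau|\le r_3+r_4$. So $x_2\ne0$, and by (R$_2$) the unspecified $T$ is $T_2$. It follows that $\tau=r_1x_1$.

In case (i), $r_1x_1=-r_3x_3$ and $y_4=0$. In case (ii), lepton 4 is a free leaf, so $r_1x_1=-(r_3+r_4)x_3$ and $y_4=y_3$. Either way $x_1$ and $x_3$ have opposite signs. Hence $y_1$ and $y_3$ have the same sign, and their moduli are at least $\cos0.1$. Then $q_y=0$ requires $r_2|y_2|\ge r_1\cos0.1$. This contradicts $r_2|y_2|\le64\,r_1/290$.
\end{proof}

\subsection{Effect of the Event Selection on the Acceptance}

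The configurations singled out by Lemma~1 are easily listed. Suppose that four $T$'s are active, and order the $r_i$. A block of $k$ equal values that starts at position $j$ must lie at $c_j$. Locally it contributes the factor $1-\prod(1-\theta(T_i))$, whose top coefficient is $(-1)^{k-1}$. Let $\varsigma$ be the product of these signs over the blocks.

There are eight such corners. Five have $\sum r_i=55$ or $65$, so they cannot balance on a line. The other three are shown in Table~\ref{tab:corners}. In each of them two leptons balance the other two.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c|c|c||}
\hline
Transverse momenta & $\varsigma$ & Balance\\ \hline
$20,15,10,5$ & $+1$ & $20+5=15+10$\\ \hline
$20,20,10,10$ & $+1$ & $20+10=20+10$\\ \hline
$20,20,20,20$ & $-1$ & $20+20=20+20$\\ \hline
\end{tabular}
\caption{Collinear threshold configurations of the ATLAS selection.}
\label{tab:corners}
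\end{center}
\end{table}

Let $\mathcal C$ run over all assignments of these momenta to the labelled leptons, and over all balancing splits into two unordered pairs. Let $\chi'$ be the selection without its $P_T$ thresholds.

\begin{theorem}
There is a finite set of masses such that, for every other $M\in[120,128]$ and every smooth $\rho$,
\begin{equation}
A(q)=A_0+A_2q^2+Bq^4\ln q+o(q^4\ln q)\qquad(q\to0),
\label{eq:main}
\end{equation}
where
\begin{equation}
B=-\frac{\pi}{16}\sum_{\mathcal C}\varsigma\,\sqrt{r_1r_2r_3r_4}\;G_{\mathcal C},\qquad
G_{\mathcal C}=\int\prod_id\eta_i\;\delta(P^2-M^2)\,W\chi'\Big|_{\mathcal C}.
\label{eq:B}
\end{equation}
If $\rho$ is analytic, the remainder is $A_4q^4+O(q^{4+\kappa})$ for some $\kappa>0$. If $\rho\ge0$ and $\rho(0)>0$, then $B$ vanishes at most for isolated values of $\Gamma_Z>0$.
\end{theorem}

\begin{proof}
\emph{The exceptional masses.} Let $J$ be a set of at most four cuts. Wherever $d\bq$ and the $df$, $f\in J$, are independent, the equations $\bq=0$, $f=0$ define an analytic manifold. The critical values of $P^2$ on it have measure zero, by Sard's theorem. Those attained on the compact support form a subanalytic subset of the line, so they are finite in number. We exclude them for every $J$.

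By Lemma~1, the map $(\bq,(f)_{f\in J})$ is then a submersion of the shell $P^2=M^2$ at every point of the support with $\bq=0$, for every active $J$ with $|J|\le4$. The only exception is the set of four $T$'s at a configuration $\mathcal C$. In particular each cut surface has measure zero at fixed small $\bq$, so $A$ is continuous near $\bq=0$.

\emph{Four derivatives.} Cover the support at $\bq=0$ by finitely many neighbourhoods in which these submersions persist and the inactive cuts play no role. Use a partition of unity. For small $q$, $A$ becomes a finite sum of terms $[\emptyset;U]$, where
\[
[J;U]=\int d\Pi\;U\prod_{f\in J}\delta(f)\prod_{f\in I\setminus J}\theta(f)\;\delta^2\Big(\sum\bk_i-\bq\Big).
\]
Here $U$ is smooth with compact support, and $I$ is a set of active cuts.

For $|J|\le3$ there is a smooth vector field $V$ on the shell with $V\bq=\be$ and $Vf=0$ for $f\in J$. Integration by parts gives
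\begin{equation}
\partial_{\be}[J;U]=[J;\mathrm{div}(UV)]+\sum_{f\in I\setminus J}[J\cup\{f\};U\,Vf].
\label{eq:rec}
\end{equation}
Whenever $(\bq,(f)_{f\in J})$ is a submersion, $[J;U]$ is bounded, as one sees by using these functions as coordinates. To justify the products of distributions, first smooth all step functions. The bounds are uniform in the smoothing.

Thus every fourth derivative of $A$ is a bounded function plus terms that contain $\prod_i\delta(T_i)$ near a configuration $\mathcal C$.

At $\mathcal C$ we have $\bn_i=\epsilon_i\mathbf u$ with $\epsilon_i=\pm1$, and so $\mathbf u\cdot d\bq=\sum\epsilon_idr_i$. Every field in (\ref{eq:rec}) therefore obeys $\sum_{T_i\notin J}\epsilon_iVr_i=\be\cdot\mathbf u$. We sum over the order in which the four delta functions are produced. For derivatives along $\be_1,\dots,\be_4$, the resulting factor at $\mathcal C$ is $\prod_i\epsilon_i\prod_j(\be_j\cdot\mathbf u)$. For the squared Laplacian $\Delta^2$ in $\bq$ it equals one. Hence
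\begin{equation}
\Delta^2A=O(1)+\sum_{\mathcal C}\varsigma\,r_1r_2r_3r_4\int\prod_id\phi_i\;G(\phi)\,\delta^2\Big(\sum r_i\bn_i-\bq\Big).
\label{eq:bilap}
\end{equation}
Each integral runs over a neighbourhood of the collinear directions. The function $G$ is a bounded integral over the $\eta_i$, and it equals $G_{\mathcal C}$ at the collinear directions.

Moreover $G$ is continuous there. At fixed $r_i$ and $\phi_i$, $P^2$ is a strictly convex function of the three rapidity differences, with minimum at most $80^2$. The shell is therefore a connected analytic hypersurface in $\eta$ space. None of the $E$, $D$, $S$ or $X$ cuts is constant on it, so their zero sets have measure zero. Dominated convergence gives the continuity, and it also allows the smoothing to be removed in these terms.

\emph{The collinear integral.} The integral in (\ref{eq:bilap}) is the density of a planar random walk with four steps. Factor out the overall rotation, and let $\vartheta_j$ be the deviations from collinearity, with $\vartheta_4=0$. The end point of the walk is $Z=\sum z_je^{i\vartheta_j}$, where $z_j=\epsilon_jr_j$ and $\sum z_j=0$. To lowest order,
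\[
\mathrm{Im}\,Z=\sum z_j\vartheta_j,\qquad\mathrm{Re}\,Z=-\tfrac12\sum z_j\vartheta_j^2 .
\]
With respect to the measure $d^3\vartheta\,\delta(\sum z_j\vartheta_j)$, the form $\sum z_j\vartheta_j^2$ has determinant $z_1z_2z_3(z_1+z_2+z_3)=-r_1r_2r_3r_4$. It is therefore indefinite.

The Morse lemma with a parameter provides coordinates $(v,\alpha,\alpha')$ in which $\mathrm{Im}\,Z=v$ and $\mathrm{Re}\,Z=\alpha\alpha'+u_0(v)$, with $u_0=O(v^2)$. Their Jacobian at the origin is $(r_1r_2r_3r_4)^{-1/2}$. On a bounded neighbourhood of the origin,
\[
\int d\alpha\,d\alpha'\,\delta(u-\alpha\alpha')=2\ln(1/|u|)+O(1).
\]
Since $\Delta^2A$ is radial, we may average (\ref{eq:bilap}) over the direction of $\bq$. This amounts to integrating the density of $Z$ over the angle on the circle $|Z|=q$, and gives
\[
\Delta^2A=4\pi\sum_{\mathcal C}\varsigma\sqrt{r_1r_2r_3r_4}\;G_{\mathcal C}\,\ln(1/q)+o(\ln q).
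\]
As a check, four unit steps have three splits. The same computation then gives the known radial density $-\frac{3}{2\pi^2}q\ln q$ of the uniform four-step walk~\cite{bswz}.

Finally, $\Delta^2(q^4\ln q)=64\ln q+96$, and the radial biharmonic functions near the origin are $A_0+A_2q^2$. Radial integration proves (\ref{eq:main}) and (\ref{eq:B}).

\emph{The remainder.} Let $\rho$ be analytic. In terms of $Y$ and rest-frame decay variables, $A(q)$ is a parametric integral of a globally subanalytic function. Such an integral is a finite sum of products of subanalytic functions and their logarithms~\cite[Theorem 1.3]{cm}. Near $q=0$ it is therefore a polynomial in $\ln q$ whose coefficients are convergent Puiseux series. Comparison with (\ref{eq:main}) leaves the remainder $A_4q^4+O(q^{4+\kappa})$.

\emph{Non-vanishing of $B$.} The product $\mathcal NB$ is analytic in $\Gamma_Z>0$. In the last row of Table~\ref{tab:corners}, every pair mass is at most $M-40<m_Z$. Its contribution to $\mathcal NB$ therefore stays bounded as $\Gamma_Z\to0$.

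The other two rows contribute with a common sign. In the second row, take $\bn_1=\bn_3=-\bn_2=-\bn_4$, $\eta_2=-\eta_1$ and $\eta_4=-\eta_3$, with
\[
r_1=r_2=20,\quad r_3=r_4=10,\quad 40\cosh\eta_1=m_Z,\quad20\cosh\eta_3=M-m_Z .
\]
Then $\eta_1\simeq1.47$ and $0.90<\eta_3<1.22$. This point lies strictly inside $\chi'$, and $12$ is its only resonant pair. On the shell, $s_{12}$ crosses $m_Z^2$ transversally there, and the residue of the amplitude is non-zero. Hence $\mathcal NB\to-\infty$ as $\Gamma_Z\to0$, and the zeros of $B$ are isolated.
\end{proof}

The derivation of (\ref{eq:main}) used only the smoothness and the azimuthal symmetry of $W$. It therefore applies also to any smooth leading-power model of the $ZZ^\star$ background at fixed four-lepton mass.

\subsection{Effect of Multiple Soft Radiation}
\label{sec:soft}

At relative order $\alpha_S^n$, the leading-power spectrum at $q>0$ is~\cite{css}
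\[
\frac{d\sigma^{(n)}}{d^2\bq\,dY}=\frac1{q^2}\sum_{j=0}^{2n-1}\rho_{nj}(Y)\ln^j\frac Mq .
\]
The $\rho_{nj}$ are smooth if the parton densities are. The fiducial power correction~\cite{ebert} is the change in its integral over $q<q_0$ when $A(q,Y)$ is replaced by $A(0,Y)$. Applying Theorem~1 to each $\rho_{nj}$ shows that \emph{this correction is $O(q_0^2\ln^{2n-1}q_0)$ for every $n$}.

To study large $n$ we adopt, as in~\cite{ss}, the double-logarithmic approximation with a fixed coupling and a fixed rapidity profile. We work in impact-parameter space, which conserves transverse momentum~\cite{pp}, and use the modified logarithm of~\cite{bcfg}. In this model $K_{CUTS}/K=F(a)/A_0$, where
\begin{equation}
F(a)=\int d^2\bq\,A(q)\int\frac{d^2\bb}{(2\pi)^2}\,e^{i\bb\cdot\bq}\,e^{-aL^2},\qquad
L=\tfrac12\ln(1+Q_0^2b^2),\quad a=\frac{2C_A\alpha_S}{\pi}.
\label{eq:model}
\end{equation}
Here $Q_0=Qe^{\gamma_E}/2$, and $Q\sim M$ is the resummation scale. Let $\sum F_na^n$ be the perturbative series of $F$.

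\begin{theorem}
Let $\rho$ be analytic and $M$ not exceptional. There are constants $\gamma,C>0$ such that
\begin{equation}
F_n=(-1)^{n+1}\frac{(2n)!}{16^n\,n!}\Big[16BQ_0^4+O(e^{-\gamma n})\Big].
\label{eq:Fn}
\end{equation}
For all $a>0$ and $N\ge2$,
\begin{equation}
\Big|F(a)-\sum_{n<N}F_na^n\Big|\le C\,e^{aN}\,\frac{(2N)!}{N!}\Big(\frac a{16}\Big)^N .
\label{eq:err}
\end{equation}
\end{theorem}

\begin{proof}
Replace $e^{-aL^2}$ in (\ref{eq:model}) by $e^{-2\nu L}=(1+Q_0^2b^2)^{-\nu}$, with $\mathrm{Re}\,\nu>0$. Its Fourier transform is a Bessel kernel, and the result is
\[
\Phi(\nu)=\frac2{\Gamma(\nu)}\int_0^\infty dx\,(x/2)^\nu K_{\nu-1}(x)\,A(Q_0x).
\]
A term $x^p$ in $A(Q_0x)$ contributes
\[
2^p\,\Gamma(1+p/2)\,\Gamma(\nu+p/2)/\Gamma(\nu).
\]
For $p=0,2,4$ this is a polynomial in $\nu$. Differentiating at $p=4$, the term $x^4\ln x$ contributes $16\nu(\nu+1)\psi(\nu+2)$ plus a polynomial.

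Subtract these terms from $A$. What is left is $O(x^{4+\kappa})$ at zero and polynomially bounded at infinity. Its integral converges for $\mathrm{Re}\,\nu>-2-\kappa/2$, because $|K_{\nu-1}|\le K_{\mathrm{Re}\,\nu-1}$. By Stirling's formula, on a strip $|\mathrm{Re}\,\nu|\le2+\kappa'$ with $\kappa'>0$,
\begin{equation}
\Phi(\nu)=-\frac{32BQ_0^4}{\nu+2}+\Phi_1(\nu),\qquad\Phi_1\ \text{holomorphic},\quad\Phi_1=O(e^{2|\mathrm{Im}\,\nu|}).
\label{eq:pole}
\end{equation}
Since $L^{2n}=4^{-n}\partial_\nu^{2n}e^{-2\nu L}|_{\nu=0}$, we have $F_n=(-1)^n\Phi^{(2n)}(0)/(4^nn!)$. Cauchy's estimate for $\Phi_1$ now gives (\ref{eq:Fn}).

Next, $e^{-aL^2}=\int d\nu\,e^{\nu^2/a-2\nu L}/(i\sqrt{\pi a})$ along any vertical line. We insert this with $\mathrm{Re}\,\nu>0$ and then move the line to the imaginary axis. This gives
\[
F(a)=\langle\Phi(i\sqrt a\,t)\rangle,
\]
where the average has weight $e^{-t^2}/\sqrt\pi$. By (\ref{eq:pole}) and Cauchy's estimate, the Taylor remainder of order $2N$ of $\Phi(iy)$ is at most $C'(y/2)^{2N}e^{2|y|}$, with $C'$ independent of $N$. We use $2\sqrt a|t|\le aN+t^2/N$ and
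\[
\langle t^{2N}e^{t^2/N}\rangle=(1-1/N)^{-N-1/2}\frac{(2N)!}{4^NN!}\le6\,\frac{(2N)!}{4^NN!}.
\]
This proves (\ref{eq:err}).
\end{proof}

A linear term in $A$ would put a pole at $\nu=-\frac12$ and reproduce the growth $(2n)!/n!$ of~\cite{ss}. Even powers give no pole. We claim no novelty for this mechanism. Spurious factorials from neglecting momentum conservation are familiar from threshold resummation~\cite{cmnt}, and subleading effects on the asymptotics are discussed in Appendix C of~\cite{ss}. What is new is the position and the residue of the first pole for the actual four-lepton cuts.

\section{Results}

Theorem~1 shows that the ATLAS acceptance has no term in $q$, $q^2\ln q$ or $q^3$. The first non-analytic term is $q^4\ln q$. It comes entirely from events in which all four leptons sit at $P_T$ thresholds and are collinear in the transverse plane. The rapidity, mass, pairing and $\Delta R$ cuts affect only its coefficient.

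Taking $N\simeq4/a$ in (\ref{eq:err}) gives a truncation error $O(e^{-4/a})$. Following~\cite{ss}, we express it through the one-loop coupling with five flavours:
\[
e^{-4/a}=e^{-2\pi/(C_A\alpha_S)}=(\Lambda/Q)^{23/9}.
\]
This is parametrically smaller than the $(\Lambda/Q)^2$ correction expected for the inclusive cross-section. Table~\ref{tab:results} compares it with the earlier estimates. The gain in the last row relies on both Theorem~1 and transverse momentum conservation.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|c|c|c||}
\hline
Acceptance & Growth of $|F_n|$ & Smallest term at & Accuracy\\ \hline
Linear (standard two-body cuts)~\cite{ss} & $(2n)!/n!$ & $n\simeq1$ & $(\Lambda/Q)^{23/144}$\\ \hline
Quadratic, momentum-space model~\cite{ss} & $(2n)!/(4^nn!)$ & $n\simeq4$ & $(\Lambda/Q)^{23/36}$\\ \hline
ATLAS $4l$, Theorem 2 & $(2n)!/(16^nn!)$ & $n\simeq17$ & $(\Lambda/Q)^{23/9}$\\ \hline
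\end{tabular}
\caption{Large-order behaviour of $K_{CUTS}/K$ in the double-logarithmic approximation. The position of the smallest term follows from the asymptotic formulae with $\alpha_S=0.125$.}
\label{tab:results}
\end{center}
\end{table}

The stability found at NLO in~\cite{cmqw} and at NNLO in~\cite{cggh} is thus not threatened by the mechanism that affects $H\to\gamma\gamma$. On this account the four-lepton cuts need no redesign.

Several points remain open. We have not evaluated $A_2$ or $B$ numerically, nor located the finitely many exceptional masses, and we do not revise the luminosity estimates of~\cite{cmqw}. Theorem~1 assumes an on-shell Higgs with a tree-level decay. Lemma~1 uses the ATLAS thresholds, and would have to be rechecked for other selections. Hadronic isolation, which is part of the CMS definition, is not covered. Theorem~2 is a statement about the model (\ref{eq:model}), and running-coupling effects may change its exponent in full QCD.

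\end{document}
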